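\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nf}{\mathrm{N}_{\mathrm{f}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bNf}{\mathbf{N}_{\mathrm{f}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ha}[1]{\widehat{[#1]}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

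\title{A short proof that frames compute the simplicial localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kapulkin and Szumi{\l}o
that the bisimplicial set of frames in a cofibration category is levelwise
equivalent to its classification diagram.
\end{abstract}

\maketitle

\section*{Introduction}

Dwyer and Kan \cite{DK} showed that a category with weak equivalences $\C$
determines mapping spaces, and not only a homotopy category. Rezk
\cite{Rezk} packaged this information in a bisimplicial set $\bN\C$, the
classification diagram, and Barwick and Kan \cite{BK} proved that every
$(\infty,1)$-category arises in this way. To extract a quasicategory from
$\bN\C$, however, one has to replace it fibrantly.

For a cofibration category $\C$, Szumi{\l}o \cite{Sz} wrote down an explicit
quasicategory $\Nf\C$, the quasicategory of frames. Kapulkin and Szumi{\l}o
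extended it to a bisimplicial set $\bNf\C$ and proved that $\bNf\C$ is
levelwise equivalent to $\bN\C$ \cite[Thm.\ 4.1]{KS}. Thus $\Nf\C$ models the
simplicial localization of $\C$, a fact that has since been applied to the
semantics of type theory \cite{Kap}.

Their proof, the only one we know of, depends on the compatibility of $\Nf$
with categories of diagrams \cite[Sec.\ 3]{KS}. That result is obtained from
Cisinski's approximation theorem, an analysis of left Kan extensions of Reedy
cofibrant diagrams, the fibration category of cofibration categories, the
exactness of $\Nf$, and the theory of complete Segal spaces.

The purpose of this paper is to prove the theorem without any of these tools.
The simplices of $\bNf\C$ are diagrams indexed by a subdivision of the poset
$[m]\times[n]$, in which the second factor consists of weak equivalences. We
observe that this subdivision can be deformed onto $[m]$ by an explicit
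zig-zag of natural weak equivalences, which does not involve $\C$. The
cofibration structure is then needed only once, to extend a Reedy cofibrant
replacement from the boundary of a simplex. Apart from elementary facts about
simplicial sets and nerves, the only result quoted in the proof is the
Diagonal Lemma.

The ingredients have precedents. Comparing two nerves through an extra
simplicial direction is a method of Latch, Thomason and Wilson \cite{LTW},
which also appears in \cite[Lem.\ 4.2]{KS}. Barwick and Kan adapted it to
categories with weak equivalences in \cite[Lem.\ 5.4]{BK}, where $\bN\C$ is
compared with a nerve built from two-fold barycentric subdivisions, without
cofibrancy conditions. This is the closest earlier argument. Our deformation
is a counterpart of their homotopies of subdivided posets
\cite[Sec.\ 7]{BK}, and for $n=0$ its conclusion is \cite[Lem.\ 3.9]{Sz}. The
extension lemma is standard \cite[Lem.\ 1.19]{Sz}, and we reprove it. The
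bisimplicial set $T$ of Section~\ref{sec:main} is modeled on Quillen's proof
of Theorem~A \cite{Qui}. Our contribution is to show that these elementary
devices suffice.

Sections~\ref{sec:we} and~\ref{sec:frames} set up classification diagrams and
frames, respectively. The deformation is constructed in
Section~\ref{sec:deformation} and the theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:qcat} translates it into the
language of quasicategories; only there do we use Szumi{\l}o's theorem that
$\Nf\C$ is a quasicategory.

\section{Classification diagrams}\label{sec:we}

We begin by fixing notation. All categories are small, and $\N$ denotes the
nerve.

By a \textbf{category with weak equivalences} we mean a category $\C$ with a
distinguished subcategory $\w\C$ that contains every object. Functors that
preserve weak equivalences are called \textbf{homotopical}, and a
\textbf{natural weak equivalence} is a natural transformation with components
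in $\w\C$. We write $\w(\C^J)$ for the category of homotopical functors
$J\to\C$ and natural weak equivalences between them. The poset
$\{0<\dots<n\}$ is denoted by $[n]$ when its weak equivalences are the
identities, and by $\ha{n}$ when they are all morphisms. Weak equivalences in
a product are defined componentwise.

A homotopical functor $f\colon I\to J$ is a \textbf{homotopy equivalence} if
there is a homotopical functor $g\colon J\to I$ such that $fg$ and $gf$ are
joined to the identities by zig-zags of natural weak equivalences of
homotopical functors.

\begin{lemma}\label{lem:homotopy}
If $f\colon I\to J$ is a homotopy equivalence, then
$f^*\colon\N\w(\C^J)\to\N\w(\C^I)$ is a weak homotopy equivalence for every
category with weak equivalences $\C$.
\end{lemma}

\begin{proof}
A natural weak equivalence $h\to h'$ gives a natural weak equivalence
$Yh\to Yh'$ for each homotopical diagram $Y$, naturally in $Y$. So it gives a
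natural transformation $h^*\to h'^*$, and hence a homotopy on nerves. Apply
this to the two zig-zags.
\end{proof}

For a bisimplicial set $W$, let $W_m$ be the simplicial set
$n\mapsto W_{m,n}$ and let $\diag W$ be the simplicial set
$n\mapsto W_{n,n}$. A map $W\to W'$ is a \textbf{levelwise equivalence} if
each $W_m\to W'_m$ is a weak homotopy equivalence. Such maps are in
particular \textbf{Rezk equivalences}, i.e.\ weak equivalences in the model
structure for complete Segal spaces \cite[Thm.\ 7.2]{Rezk}.

\begin{lemma}[{Diagonal Lemma, \cite[Prop.\ IV.1.7]{GJ}}]\label{lem:diagonal}
Suppose that a map of bisimplicial sets is a weak homotopy equivalence for
each fixed value of the first index, or for each fixed value of the second.
Then it induces a weak homotopy equivalence of diagonals. \qed
\end{lemma}

\begin{definition}[{\cite[Sec.\ 3.3]{Rezk}}]
The \textbf{classification diagram} $\bN\C$ has as its $(m,n)$-simplices the
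homotopical functors $[m]\times\ha{n}\to\C$. In other words,
$(\bN\C)_m=\N\w(\C^{[m]})$.
\end{definition}

\section{Cofibration categories and frames}\label{sec:frames}

This section recalls the definitions of \cite{Sz,KS} and proves the one
property of cofibration categories that we need.

\begin{definition}\label{def:cofcat}
A \textbf{cofibration category} is a category with weak equivalences $\C$
with a second subcategory, of \textbf{cofibrations}, subject to the following
axioms. A cofibration is called \textbf{acyclic} if it lies in $\w\C$.
\begin{enumerate}
\item Weak equivalences have the 2-out-of-6 property, and hence the
  2-out-of-3 property.
\item Every isomorphism is an acyclic cofibration.
\item The pushout of a cofibration along any morphism exists and is a
  cofibration, which is acyclic if the original one is.
\item There is an initial object, and every morphism out of it is a
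  cofibration.
\item Each morphism is a composite $wi$ of a cofibration $i$ and a weak
  equivalence $w$.
\end{enumerate}
\end{definition}

Let $P$ be a poset with weak equivalences. The category $DP$ has as objects
the monotone maps $x\colon[r]\to P$, where $r\ge0$ is called the
\textbf{degree} of $x$. A morphism $x\to y$ is an injective monotone map
$\iota$ with $y\iota=x$. We think of objects as non-empty weakly increasing
sequences in $P$, and of morphisms as embeddings of subsequences. Taking the
last entry defines a functor $p\colon DP\to P$, and the weak equivalences of
$DP$ are by definition the morphisms that $p$ sends to weak equivalences.

A \textbf{sieve} in $DP$ is a full subcategory $I$ closed under passing to
subsequences. The \textbf{latching object} of a diagram $X\colon I\to\C$ at
$x\colon[r]\to P$ is
\[
  L_xX=\colim_{\varnothing\ne S\subsetneq[r]}X(x|S),
\]
where $x|S$ is the subsequence in the positions $S$. The diagram $X$ is
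\textbf{Reedy cofibrant} if, for every $x\in I$, this colimit exists and the
canonical morphism $L_xX\to X(x)$ is a cofibration. A homotopical map
$f\colon P\to P'$ induces a homotopical functor $Df\colon x\mapsto fx$. Since
$f(x|S)=(fx)|S$, restriction along $Df$ preserves Reedy cofibrancy.

\begin{definition}
For a cofibration category $\C$, the \textbf{bisimplicial set of frames}
$\bNf\C$ is given by
\[
  (\bNf\C)_{m,n}=\bigl\{\text{homotopical Reedy cofibrant diagrams }
  D([m]\times\ha{n})\to\C\bigr\}.
\]
Its row $n=0$ is the \textbf{quasicategory of frames} $\Nf\C$.
\end{definition}

\begin{lemma}\label{lem:extension}
Let $\C$ be a cofibration category, $Y\colon DP\to\C$ a homotopical diagram
and $I\subseteq DP$ a sieve. Let $\alpha\colon X\to Y|I$ be a natural weak
equivalence with $X$ Reedy cofibrant. Then $X$ extends to a homotopical Reedy
cofibrant diagram on $DP$, and $\alpha$ extends to a natural weak equivalence
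from it to $Y$.
\end{lemma}

\begin{proof}
Suppose that $X$ and $\alpha$ have been extended over all objects of degree
less than $r$, with $X$ Reedy cofibrant, and let $x\notin I$ have degree $r$.

The colimit $L_xX$ exists. Indeed, list the non-empty proper subsets of $[r]$
as $S_1,\dots,S_l$ in order of size. The colimit over none of them is the
initial object, and the colimit over $S_1,\dots,S_t$ is obtained from the one
over $S_1,\dots,S_{t-1}$ by a pushout of the cofibration
$L_{x|S_t}X\to X(x|S_t)$.

The composites $X(x|S)\to Y(x|S)\to Y(x)$ induce a morphism $L_xX\to Y(x)$.
Factor it as
\[
  L_xX\rightarrowtail X(x)\xrightarrow{\ \sim\ }Y(x).
\]
The cofibration defines $X$ on the morphisms into $x$, and the weak
equivalence defines $\alpha_x$. There are no further conditions to check,
since no non-identity morphism goes from $x$ to an object of $I$ or to an
object of degree at most $r$. This completes the induction. The resulting
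diagram is homotopical by 2-out-of-3, because $Y$ is homotopical and $\alpha$
is a natural weak equivalence.
\end{proof}

\section{Deforming the subdivision}\label{sec:deformation}

Let $q\colon D([m]\times\ha{n})\to[m]$ send a sequence to the first
coordinate of its last entry. A morphism of $D([m]\times\ha{n})$ is a weak
equivalence exactly when $q$ sends it to an identity.

\begin{proposition}\label{prop:deformation}
The functor $q\colon D([m]\times\ha{n})\to[m]$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Define $s\colon[m]\to D([m]\times\ha{n})$ by
\[
  s(c)=\bigl((0,0),(1,0),\dots,(c,0)\bigr),
\]
with morphisms sent to inclusions of initial segments. Then $qs=\id$. We will
turn $x$ into $sq(x)$ one column at a time. For $0\le i\le m+1$, put
\begin{align*}
  a_i(x)&=\text{the subsequence of $sq(x)$ of entries with first coordinate}<i,\\
  b_i(x)&=\text{the subsequence of $x$ of entries with first coordinate}\ge i.
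\end{align*}
These sequences may be empty. A morphism $x\to y$ induces embeddings
$a_i(x)\to a_i(y)$ and $b_i(x)\to b_i(y)$, functorially.

For $0\le j\le i\le m+1$ with $i\le j+1$, let $h_{i,j}(x)$ be the
concatenation of $a_i(x)$ and $b_j(x)$. It is weakly increasing, since an
entry $(c,0)$ of $a_i(x)$ and an entry $(c',d)$ of $b_j(x)$ satisfy
$c\le i-1\le j\le c'$. If $q(x)\ge j$, then $h_{i,j}(x)$ ends with the last
entry of $x$. If $q(x)<j$, then $h_{i,j}(x)=sq(x)$. In both cases it is
non-empty and $qh_{i,j}(x)=q(x)$. Hence $h_{i,j}$ is a homotopical
endofunctor of $D([m]\times\ha{n})$.

The inclusions $a_i(x)\subseteq a_{i+1}(x)$ and $b_{i+1}(x)\subseteq b_i(x)$
are natural in $x$, so they give natural transformations
\[
  \id=h_{0,0}\to h_{1,0}\leftarrow h_{1,1}\to h_{2,1}\leftarrow\cdots
  \to h_{m+1,m}\leftarrow h_{m+1,m+1}=sq.
\]
Their components are sent to identities by $q$, so they are weak
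equivalences.
\end{proof}

For example, take $m=1$ and $n=2$, and abbreviate $(c,d)$ to $cd$. At the
sequence $(01,12)$ the zig-zag reads
\[
  (01,12)\to(00,01,12)\leftarrow(00,12)\to(00,10,12)\leftarrow(00,10).
\]

\section{Frames compute the classification diagram}\label{sec:main}

We compare $\bN\C$ and $\bNf\C$ by mapping both to the bisimplicial set
$\bM\C$ given by
\[
  (\bM\C)_{m,n}=\bigl\{\text{homotopical functors }
  D([m]\times\ha{n})\times\ha{n}\to\C\bigr\}.
\]
The two maps are the restrictions along
\[
  [m]\times\ha{n}\xleftarrow{\ q\times\id\ }D([m]\times\ha{n})\times\ha{n}
  \xrightarrow{\ \mathrm{pr}\ }D([m]\times\ha{n}).
\]
These functors are natural in $[m]$ and $[n]$. The resulting maps are natural
in $\C$ for all functors that preserve weak equivalences and Reedy cofibrant
diagrams, and so for exact functors.

\begin{theorem}\label{thm:main}
For every cofibration category $\C$, both maps
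\[
  \bN\C\longrightarrow\bM\C\longleftarrow\bNf\C
\]
are levelwise equivalences. In particular, $\bN\C$ and $\bNf\C$ are Rezk
equivalent.
\end{theorem}

\begin{proof}
Fix $m$ and put $W_n=\w(\C^{D([m]\times\ha{n})})$. Consider the four
bisimplicial sets
\begin{align*}
  A_{n,k}&=\{Z_0\to\dots\to Z_k\text{ in }\w(\C^{[m]})\},\\
  S_{n,k}&=\{Y_0\to\dots\to Y_k\text{ in }W_n\},\\
  T_{n,k}&=\{X\to Y_0\to\dots\to Y_k\text{ in }W_n,
    \text{ with $X$ Reedy cofibrant}\},\\
  F_{n,k}&=\{X\in W_n,\text{ with $X$ Reedy cofibrant}\}.
\end{align*}
Operators in $n$ act by restriction of diagrams, and trivially on $A$.
Operators in $k$ act as in a nerve on the $Z_i$ and the $Y_i$, and leave $X$
in place. There are bisimplicial maps
\[
  A\xrightarrow{\ q^*\ }S\xleftarrow{\ u\ }T\xleftarrow{\ e\ }F,
\]
where $u$ forgets $X$ and $e$ sends $X$ to the chain of identities on $X$.
The diagonals of $q^*$ and $ue$ are the maps
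$(\bN\C)_m\to(\bM\C)_m\leftarrow(\bNf\C)_m$ of the statement. By
Lemma~\ref{lem:diagonal}, it is enough to check the following three claims.

\smallskip
(1) \emph{For fixed $n$, the map $q^*$ is a weak homotopy equivalence.}
It is the map $\N\w(\C^{[m]})\to\N W_n$ induced by $q$, so
Proposition~\ref{prop:deformation} and Lemma~\ref{lem:homotopy} apply.

\smallskip
(2) \emph{For fixed $n$, the map $e$ is a weak homotopy equivalence.}
Its source is the discrete set of Reedy cofibrant objects $X\in W_n$, and its
target is $\coprod_X\N(X\downarrow W_n)$. The map sends $X$ to the initial
object of $X\downarrow W_n$, and a category with an initial object has a
contractible nerve.

\smallskip
(3) \emph{For fixed $k$, the map $u$ is an acyclic Kan fibration.}
Consider a lifting problem
\[
\begin{tikzcd}
  \partial\Delta[n]\arrow[r]\arrow[d,hook] & T_{\bullet,k}\arrow[d,"u"]\\
  \Delta[n]\arrow[r]\arrow[ur,dashed] & S_{\bullet,k}.
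\end{tikzcd}
\]
The bottom map is a chain $Y_0\to\dots\to Y_k$ in $W_n$. For each non-empty
proper subset $B\subset[n]$, the top map provides a Reedy cofibrant diagram
on the sieve $D([m]\times B)$ and a natural weak equivalence from it to the
restriction of $Y_0$. These data are compatible with shrinking $B$.

Let $I$ be the union of these sieves; it is empty if $n=0$. Each $x\in I$
lies in a smallest one, for which $B$ is the set of second coordinates
of~$x$, and that sieve contains all morphisms into $x$. So the data glue to a
Reedy cofibrant diagram $X$ on $I$ and a natural weak equivalence
$X\to Y_0|I$. Lemma~\ref{lem:extension} extends them over
$D([m]\times\ha{n})$, and the chain $X\to Y_0\to\dots\to Y_k$ is the required
lift.
\end{proof}

\begin{remark}
Of the axioms in Definition~\ref{def:cofcat}, the proof uses only 2-out-of-3,
the factorizations, and the existence of an initial object and of pushouts of
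cofibrations. It needs neither 2-out-of-6 nor the stability of acyclic
cofibrations under pushout.
\end{remark}

\begin{remark}
The equivalence can be written in a more symmetric form. Let $(\bE\C)_{m,n}$
be the set of all homotopical diagrams $D([m]\times\ha{n})\to\C$. Claims (2)
and (3) remain true if $X$ is allowed to be any object of $W_n$: in (3),
extend $X$ by taking it equal to $Y_0$ outside $I$. Thus
$\mathrm{pr}^*\colon\bE\C\to\bM\C$ is a levelwise equivalence. Hence so is
its retraction, given by restriction along $(\id,p_2)$, where $p_2$ is the
second coordinate of $p$. Composing with this retraction, we see that both
maps
\[
  \bN\C\xrightarrow{\ p^*\ }\bE\C\hookleftarrow\bNf\C
\]
are levelwise equivalences. The zig-zag of \cite{KS} passes through diagrams
on $D[m]\times D\ha{n}$. Restriction along
$D([m]\times\ha{n})\to D[m]\times D\ha{n}$ maps it to the one above, so the
two define the same isomorphism in the homotopy category.
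\end{remark}

\section{Passing to quasicategories}\label{sec:qcat}

It remains to restate Theorem~\ref{thm:main} in terms of $\Nf\C$. Here we
follow \cite{KS}, and we rely on two earlier results.

\begin{theorem}[{\cite[Thm.\ 3.3 and Cor.\ 3.14]{Sz}}]\label{thm:sz}
If $\C$ is a cofibration category, then $\Nf\C$ is a quasicategory. An edge
$X\colon D[1]\to\C$ of $\Nf\C$ is an equivalence if and only if $X$ sends
every morphism to a weak equivalence. \qed
\end{theorem}

For a quasicategory $\Q$, let $\Gamma\Q$ be the bisimplicial set such that
$(\Gamma\Q)_m$ is the largest Kan complex in $\Q^{\Delta[m]}$. Equivalences
in $\Q^{\Delta[m]}$ are detected on vertices \cite[Thm.\ 5.14]{Joy}. So the
$(m,n)$-simplices of $\Gamma\Q$ are the maps $\Delta[m]\times\Delta[n]\to\Q$
that send each edge of the form $(i,a)\to(i,b)$ to an equivalence.

\begin{theorem}[{\cite[Prop.\ 4.10 and Thm.\ 4.11]{JT}}]\label{thm:jt}
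For every quasicategory $\Q$, the bisimplicial set $\Gamma\Q$ is a complete
Segal space. The functor $\ev_0\colon W\mapsto W_{\bullet,0}$ is a right
Quillen equivalence from Rezk's model structure to Joyal's. \qed
\end{theorem}

The next lemma is noted in \cite[Sec.\ 2]{KS}. We supply the details, the
first half of which is a case of \cite[Prop.\ 3.7]{Sz}.

\begin{lemma}\label{lem:gamma}
There is an isomorphism $\bNf\C\cong\Gamma\Nf\C$.
\end{lemma}

\begin{proof}
Let $P=[m]\times[n]$, with only identities as weak equivalences. A map
$\N P\to\Nf\C$ is a family of homotopical Reedy cofibrant diagrams
$X_x\colon D[r]\to\C$, one for each $x\colon[r]\to P$, such that
$X_{x\varphi}=X_x\circ D\varphi$ for all simplicial operators $\varphi$. Any
compatible family of diagrams has the form $X_x=X\circ Dx$ for a unique
functor $X\colon DP\to\C$, namely $X(x)=X_x(\id_{[r]})$. This functor is
Reedy cofibrant exactly when all the $X_x$ are. It is also homotopical
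exactly when all the $X_x$ are, because a weak equivalence of $DP$ is the
image of a weak equivalence under $Dx$, where $x$ lists the distinct entries
of its target. So maps $\Delta[m]\times\Delta[n]\to\Nf\C$ correspond
naturally to homotopical Reedy cofibrant diagrams $X\colon DP\to\C$.

We must show that such an $X$ is homotopical on $D([m]\times\ha{n})$ if and
only if the corresponding map sends all edges $(i,a)\to(i,b)$ to
equivalences. Necessity is immediate from Theorem~\ref{thm:sz}. For
sufficiency, let $x\to y$ be a weak equivalence of $D([m]\times\ha{n})$, and
let $v\le v'$ be the last entries of $x$ and $y$. If $v=v'$, it is already a
weak equivalence of $DP$. Otherwise there is a commutative square
\[
\begin{tikzcd}
  (v)\arrow[r]\arrow[d] & x\arrow[d]\\
  (v,v')\arrow[r] & y
\end{tikzcd}
\]
whose horizontal morphisms are weak equivalences of $DP$. Since $v$ and $v'$
have the same first coordinate, $X$ sends the left morphism to a weak
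equivalence by Theorem~\ref{thm:sz}. By 2-out-of-3, it does the same to the
right one.
\end{proof}

\begin{corollary}
For every cofibration category $\C$, the quasicategory $\Nf\C$ is equivalent
to the simplicial localization $(\mathbb{R}\ev_0)\bN\C$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gamma} and Theorem~\ref{thm:jt}, $\bNf\C$ is fibrant in
Rezk's model structure. Hence Theorem~\ref{thm:main} gives
\[
  (\mathbb{R}\ev_0)\bN\C\simeq(\mathbb{R}\ev_0)\bNf\C
  \simeq\ev_0\bNf\C=\Nf\C.\qedhere
\]
\end{proof}

\begin{thebibliography}{LTW79}

\bibitem[BK12]{BK}
C.~Barwick and D.~M. Kan,
\emph{Relative categories: another model for the homotopy theory of homotopy
theories}, Indag. Math. (N.S.) \textbf{23} (2012), 42--68.

\bibitem[DK80]{DK}
W.~G. Dwyer and D.~M. Kan,
\emph{Calculating simplicial localizations},
J. Pure Appl. Algebra \textbf{18} (1980), 17--35.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine,
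\emph{Simplicial homotopy theory},
Progress in Mathematics, vol.~174, Birkh\"auser, 1999.

\bibitem[Joy08]{Joy}
A.~Joyal,
\emph{The theory of quasi-categories and its applications},
Quaderns, vol.~45, Centre de Recerca Matem\`atica, Barcelona, 2008.

\bibitem[JT07]{JT}
A.~Joyal and M.~Tierney,
\emph{Quasi-categories vs Segal spaces},
Contemp. Math., vol.~431, Amer. Math. Soc., 2007, 277--326.

\bibitem[Kap15]{Kap}
K.~Kapulkin,
\emph{Locally cartesian closed quasicategories from type theory},
arXiv:1507.02648.

\bibitem[KS17]{KS}
K.~Kapulkin and K.~Szumi{\l}o,
\emph{Quasicategories of frames of cofibration categories},
Appl. Categ. Structures \textbf{25} (2017), 323--347.
Numbering as in arXiv:1506.08681.

\bibitem[LTW79]{LTW}
D.~M. Latch, R.~W. Thomason and W.~S. Wilson,
\emph{Simplicial sets from categories},
Math. Z. \textbf{164} (1979), 195--214.

\bibitem[Qui73]{Qui}
D.~Quillen,
\emph{Higher algebraic $K$-theory I},
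Lecture Notes in Math., vol.~341, Springer, 1973, 85--147.

\bibitem[Rez01]{Rezk}
C.~Rezk,
\emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Szu14]{Sz}
K.~Szumi{\l}o,
\emph{Two models for the homotopy theory of cocomplete homotopy theories},
arXiv:1411.0303. The results on frames are published in
\emph{Frames in cofibration categories},
J. Homotopy Relat. Struct. \textbf{12} (2017), 577--616.

\end{thebibliography}

\end{document}
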